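# Metastability for a PDE with blow-up: a short proof by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main results of Saglietti's thesis on the equation $\partial_tU=\partial_{xx}^2U+U|U|^{p-1}+\varepsilon\dot W$ on $[0,1]$. For initial data attracted to the origin, the explosion time is exponentially large and asymptotically exponential, and time averages are stable until explosion. For data that blow up through one side, it converges to the deterministic explosion time. The proof starts the process from the Gibbs measure restricted to a potential well and reverses time. It removes the restriction $p<5$ and recovers the uniformity in the initial datum that the errata to the thesis withdraws.

*Key words:* stochastic partial differential equations, metastability, blow-up, reversibility, potential well.

## Introduction

Fix $p>1$ and consider
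$$\partial_tU=\partial^2_{xx}U+U|U|^{p-1}+\varepsilon\dot W$$
on $[0,1]$, with zero Dirichlet boundary conditions and space-time white noise $\dot W$. Without noise, small solutions decay and large ones may blow up. With a small noise, a solution that would have decayed behaves as follows.

i. It approaches the origin and forgets its initial datum.

ii. After an exponentially long and unpredictable time it crosses the lowest barrier of the potential.

iii. It then explodes within a bounded time.

This description is Theorems I–IV of Saglietti's thesis [S], the main results of its first part; see also Groisman, Saglietti and Saintier [GSS]. The second part of [S] is independent and is not considered here. Metastability is proved in [S] for $1<p<5$, by the pathwise method developed for double-well potentials in [GOV, MOS, B1]. That proof uses Freidlin–Wentzell estimates, the quasipotential, a domain adapted to the boundary of the basin of attraction, several embedded Markov chains, and the coupling of [M, B2].

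We need none of these. The domain $G$ will be the intersection of two balls, and the process will start from its Gibbs measure conditioned on $G$, denoted by $\mu$. If $\sigma$ is the exit time from $G$, time reversal gives
$$P_\mu(\sigma>s+t)=\int P_v(\sigma>s)\,P_v(\sigma>t)\,\mu(dv).$$
This identity yields both the exponential law and the upper bound on $\sigma$. Invariance of the Gibbs measure and first moment bounds give the lower bound, the escape route and the time averages. In particular, we never estimate the time needed to return to the origin.

The individual tools have earlier sources.

- The potential well is that of Payne and Sattinger [PS].
- Restricted Gibbs measures and reversibility are classical in the study of exit times; see [AB, OV, BiG] and, for SPDEs with confining potentials, [Ba, BeG].
- Contraction under a common noise was used in [MOS]. Lemma 4.1 is the coupling by change of measure of [ATW].
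- The passage from approximate multiplicativity to the exponential law is as in [GOV].
- Lemma 2.1 is an estimate in the manner of [CL]. Lemma 2.2 shortens the comparison and energy argument of [S, Chapter 2].
- The Appendix adapts Hirsch's idea [H] of studying a monotone flow along ordered segments.

Section 1 collects the background and states the results. Section 2 treats exploding data. Section 3 constructs $G$, Section 4 studies the escape from it, and Section 5 deduces metastability. The Appendix is needed only to obtain uniformity over noncompact sets of initial data.

## 1. Preliminaries

### 1.1 The deterministic PDE

Let $C_D$ be the space of continuous functions on $[0,1]$ vanishing at both endpoints, with the supremum norm $\|\cdot\|$. We write $\|\cdot\|_q$ for the $L^q$ norm, $B_r(u)$ for a closed ball in $C_D$, and $B_r=B_r(\mathbf 0)$. For a path $w$ in $C_D$, put $|w|_T=\sup_{t\le T}\|w(t)\|$. Let $H_t$ be the Dirichlet heat semigroup, $g(y)=y|y|^{p-1}$ and $F(y)=|y|^{p+1}/(p+1)$.

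Given $u\in C_D$ and a continuous path $w$ with $w(0)=\mathbf 0$, the equation
$$U(t)=H_tu+\int_0^tH_{t-s}\,g(U(s))\,ds+w(t)\tag{1.1}$$
has a unique maximal solution $U^{u,w}$ on an interval $[0,\tau^{u,w})$. It is unbounded if $\tau^{u,w}<\infty$. When $w=0$ we write $U^u$ and $\tau^u$. The potential is
$$S(v)=\tfrac12\|v'\|_2^2-\int_0^1F(v)\quad\text{for }v\in H^1_0,\qquad S(v)=+\infty\quad\text{otherwise}.$$
We use the comparison principle and the following standard facts; see [QS].

**(D1)** Suppose the solutions $U^u$, $u\in\mathcal K$, are uniformly bounded on $[0,T]$. For each $\rho>0$ there is $\eta>0$ such that $u\in\mathcal K$, $\|v-u\|\le\eta$ and $|w|_T\le\eta$ imply $\tau^{v,w}>T$ and $|U^{v,w}-U^u|_T\le\rho$. This is Gronwall's lemma.

**(D2)** For $t>0$, the solution $U^u$ is classical and $t\mapsto U^u(t)$ is continuous in $C^1$. If $\mathcal K$ is bounded and $t_0>0$ is small, the solutions starting in $\mathcal K$ are uniformly bounded on $[0,t_0]$, and their values at $t_0$ form a relatively compact set.

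**(D3)** $S$ is lower semicontinuous and $\frac d{dt}S(U^u)=-\|\partial_tU^u\|_2^2$ for $t>0$. If $u\in H^1_0$, then $S(U^u(t))$ is continuous at $t=0$.

**(D4)** There are countably many equilibria. Exactly one of them, $z$, is nonnegative and nonzero, and $z>0$ on $(0,1)$. Every global solution converges in $C_D$ to an equilibrium [CE].

Let $\mathcal D_{\mathbf 0}$ be the set of $u$ with $U^u(t)\to\mathbf 0$, and let $\mathcal D_e=\{u:\tau^u<\infty\}$. Let $\mathcal D_e^+$ consist of the $u\in\mathcal D_e$ for which $U^u$ is bounded below. Put $\mathcal D_e^-=-\mathcal D_e^+$ and $\mathcal D_e^*=\mathcal D_e^+\cup\mathcal D_e^-$.

Set $\ell=\|z\|_{p+1}$, and fix $c\in(0,\ell/2)$ such that $|g'|\le1/8$ on $[-2c,2c]$.

**Lemma 1.1.** *If $0<r\le c$, $u,v\in B_r$ and $|w|_1\le r/4$, then*
$$|U^{u,w}|_1\le2r,\qquad U^{u,w}(1)\in B_r,\qquad\|U^{u,w}(1)-U^{v,w}(1)\|\le\tfrac12\|u-v\|.$$

*Proof.* The operator $H_t$ has norm at most $1$, and $H_1$ has norm at most $2\sum_{k\ge1}e^{-k^2\pi^2}<1/4$. While $t\le1$ and the solution has stayed in $B_{2r}$, (1.1) bounds its norm by $r+r/4+r/4<2r$. So it stays in $B_{2r}$, and at time $1$ its norm is at most $3r/4$.

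The difference $d$ of the two solutions satisfies $|d|_1\le\|d(0)\|+|d|_1/8$. Hence $\|d(1)\|\le(\frac14+\frac17)\|d(0)\|$. ∎

Thus deterministic solutions starting in $B_r$ stay in $B_{2r}$ and tend to $\mathbf 0$. By (D1), $\mathcal D_{\mathbf 0}$ is open.

### 1.2 Definition of solution for the SPDE

Let $V(t)=\int_0^tH_{t-s}\,dW(s)$ be the stochastic convolution, a continuous Gaussian process [W]. Under $P_u$, the solution $U^\varepsilon$ of the SPDE is $U^{u,\varepsilon V}$, and $\tau_\varepsilon$ is its explosion time. We send it to a cemetery state at time $\tau_\varepsilon$. It is a strong Markov process. After time $s$ it solves (1.1) with forcing $\varepsilon V_s$, where $V_s(t)=V(s+t)-H_tV(s)$ is a copy of $V$ independent of the past.

The Dirichlet heat kernel is bounded by the free one, so
$$\operatorname{Var}V(t,x)\le\int_0^t(8\pi s)^{-1/2}\,ds\le\sqrt t.$$
The Borell–TIS inequality [AT, Theorem 2.1.1] therefore gives
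$$\limsup_{\varepsilon\to0}\varepsilon^2\log P(\varepsilon|V|_T>\eta)\le-\frac{\eta^2}{2\sqrt T}.\tag{1.2}$$
All limits below are taken as $\varepsilon\to0$. "With high probability" means with probability tending to one.

### 1.3 Truncation and the Gibbs measure

Let $n>2c$ be a number to be fixed in Section 3. Put $\bar g=\chi g$, where $0\le\chi\le1$ is smooth, even, compactly supported and equal to $1$ on $[-n,n]$. The primitive $\bar F(y)=\int_0^y\bar g$ is bounded and nonnegative.

Define $\bar S$ and $X$ in the same way as $S$ and $U^\varepsilon$, with $\bar F,\bar g$ in place of $F,g$. Then $X$ is global and agrees with $U^\varepsilon$ until it leaves $B_n$. The functional $\bar S$ equals $S$ on $B_n$ and has compact sublevel sets.

Let $\gamma_\varepsilon$ be the law of $\varepsilon/\sqrt2$ times a standard Brownian bridge, and define the finite measure
$$\nu_\varepsilon(dv)=\exp\Big(\frac2{\varepsilon^2}\int_0^1\bar F(v)\Big)\gamma_\varepsilon(dv).$$
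We use two classical results.

**(G1)** If $X(0)$ has law proportional to $\nu_\varepsilon$, then $X$ is stationary, and $(X(t))_{t\le s}$ has the same law as $(X(s-t))_{t\le s}$. See [F] and [DaZ, Section 8.6].

**(G2)** For closed $A$ and open $O$ in $C_D$,
$$\limsup\varepsilon^2\log\nu_\varepsilon(A)\le-2\inf_A\bar S,\qquad\liminf\varepsilon^2\log\nu_\varepsilon(O)\ge-2\inf_O\bar S.$$
This is Schilder's theorem for the bridge, combined with Varadhan's lemma for a bounded continuous weight [DeZ].

### 1.4 Main results

Call a subset of $\mathcal D\in\{\mathcal D_{\mathbf 0},\mathcal D_e^*\}$ *admissible* if it is bounded and at a positive distance from $\partial\mathcal D$. Put
$$\Delta=2S(z),\qquad\beta_\varepsilon=\inf\{t\ge0:P_{\mathbf 0}(\tau_\varepsilon>t)\le e^{-1}\}.$$
The following theorems hold for every $p>1$.

**Theorem I.** *For admissible $\mathcal K\subset\mathcal D_e^*$ and $\delta>0$ there is $C>0$ such that, for all small $\varepsilon$,*
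$$\sup_{u\in\mathcal K}P_u(|\tau_\varepsilon-\tau^u|>\delta)\le e^{-C/\varepsilon^2}.$$

**Theorem II.** *For admissible $\mathcal K\subset\mathcal D_{\mathbf 0}$ and $\delta>0$,*
$$\inf_{u\in\mathcal K}P_u\big(e^{(\Delta-\delta)/\varepsilon^2}<\tau_\varepsilon<e^{(\Delta+\delta)/\varepsilon^2}\big)\to1.$$
*In particular, $\varepsilon^2\log\beta_\varepsilon\to\Delta$.*

**Theorem III.** *For admissible $\mathcal K\subset\mathcal D_{\mathbf 0}$ and $t>0$,*
$$\sup_{u\in\mathcal K}|P_u(\tau_\varepsilon>t\beta_\varepsilon)-e^{-t}|\to0.$$

**Theorem IV.** *There are $R_\varepsilon\to\infty$ with $R_\varepsilon/\beta_\varepsilon\to0$ such that, for admissible $\mathcal K\subset\mathcal D_{\mathbf 0}$, $\delta>0$ and bounded continuous $f:C_D\to\mathbb R$,*
$$\sup_{u\in\mathcal K}P_u\Big(\sup_{0\le t\le\tau_\varepsilon-3R_\varepsilon}\Big|\frac1{R_\varepsilon}\int_t^{t+R_\varepsilon}f(U^\varepsilon(s))\,ds-f(\mathbf 0)\Big|>\delta\Big)\to0.$$

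These are the statements in the body of [S], where $\partial\mathcal D_{\mathbf 0}$ is also denoted by $\mathcal W$. The errata to [S] restricts them to "compactifiable" sets. That restriction is unnecessary, because of the following fact, proved in the Appendix.

**Proposition 1.2.** *Let $\mathcal K\subset\mathcal D$ be admissible. There is $t_0>0$ such that the solutions starting in $\mathcal K$ are uniformly bounded on $[0,t_0]$ and the closure $\mathcal K'$ of $\{U^u(t_0):u\in\mathcal K\}$ is a compact subset of $\mathcal D$.*

This conclusion is all we use about $\mathcal K$. For compact $\mathcal K$ it follows directly from (D1) and (D2).

## 2. Asymptotic behavior of $\tau_\varepsilon$ for $u\in\mathcal D_e^*$

We show that one-sided blow-up survives a small forcing. The first step is that the potential diverges.

**Lemma 2.1.** *If $u\in\mathcal D_e$, then $S(U^u(t))\to-\infty$ as $t\uparrow\tau^u$.*

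*Proof.* Write $U=U^u$ and work on $[\tau^u/2,\tau^u)$. Suppose $S(U)$ is bounded there. By (D3), $\|\partial_tU\|_2^2$ is integrable, so $\|U\|_2$ is bounded. From
$$\int_0^1U\,\partial_tU=-2S(U)+\frac{p-1}{p+1}\|U\|_{p+1}^{p+1}$$
we see that $\|U\|_{p+1}^{p+1}$ is at most $C(1+\|\partial_tU\|_2)$. Since $S(U)$ is bounded, the same holds for $\|\partial_xU\|_2^2$. Therefore
$$\|U\|^{(p+3)/2}\le\frac{p+3}2\int_0^1|U|^{(p+1)/2}|\partial_xU|\le C'(1+\|\partial_tU\|_2).$$
So $\|U\|^{p+3}$, and hence $\|U\|^{p-1}$, is integrable in time. Gronwall's lemma applied to (1.1) now bounds $\|U\|$, a contradiction. ∎

**Lemma 2.2.** *Let $u\in\mathcal D_e^+$ and $\delta>0$. There is $\eta>0$ such that, whenever $\|v-u\|\le\eta$ and $|w|_{\tau^u+\delta}\le\eta$, we have $|\tau^{v,w}-\tau^u|\le\delta$ and $U^{v,w}$ is bounded below. In particular, $\mathcal D_e^+$ and $\mathcal D_e^-$ are open.*

*Proof.* The bound $\tau^{v,w}\ge\tau^u-\delta$ follows from (D1). For the other bound we construct an exploding subsolution.

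Let $y$ solve $\dot y=g(y-1)$ with $y(0)=\inf U^u\le0$. Decreasing $\delta$, assume that $y$ is finite on $[0,\delta]$. Choose $a,b>0$ such that
$$\xi g(\xi-\theta)-2F(\xi-\theta)\ge a|\xi|^{p+1}-b\qquad(\xi\in\mathbb R,\ 0\le\theta\le1),$$
and then $M>0$ such that $\int_0^\infty(M+a\psi^{(p+1)/2})^{-1}d\psi<\delta$. Put $S_\theta(v)=\frac12\|v'\|_2^2-\int F(v-\theta)$. By Lemma 2.1 there are $t_1\in(0,\tau^u)$ and $\theta\in(0,1]$ with $2S_\theta(U^u(t_1))\le-M-b$.

Let $Z$ solve $\partial_tZ=\partial_{xx}^2Z+g(Z-\theta)$, with zero boundary values and $Z(0)=U^u(t_1)$. Then $S_\theta(Z)$ is nonincreasing, so $\psi=\|Z\|_2^2$ satisfies
$$\tfrac12\dot\psi=-2S_\theta(Z)+\int_0^1\big[Zg(Z-\theta)-2F(Z-\theta)\big]\ge M+a\psi^{(p+1)/2}.$$
Hence $Z$ explodes before time $\delta$. By comparison $Z\ge y$, so $Z$ is bounded below and unbounded above.

Take $\eta\le\theta/2$ and put $Y(t)=(U^{v,w}-w)(t_1+t)+\theta/2$. If $\eta$ is small, (D1) gives $Y(0)\ge Z(0)$. Since $g$ is increasing,
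$$\partial_tY-\partial^2_{xx}Y=g\big(Y+w(t_1+\cdot)-\theta/2\big)\ge g(Y-\theta)$$
in the mild sense, and $Y$ has positive boundary values. Thus $Y\ge Z$ while both exist. It follows that $\tau^{v,w}\le t_1+\delta$ and that $U^{v,w}$ is bounded below. ∎

**Corollary 2.3.** *For compact $\mathcal K\subset\mathcal D_e^*$ and $\delta>0$ there are $\eta,C>0$ such that, for small $\varepsilon$,*
$$P_v(|\tau_\varepsilon-\tau^u|>\delta)\le e^{-C/\varepsilon^2}\qquad(u\in\mathcal K,\ v\in B_\eta(u)).$$
*Moreover, $\tau^u$ is bounded on $\mathcal K$.*

*Proof.* By symmetry, Lemma 2.2 with $\delta/2$ gives a radius $\eta_u$ at each $u\in\mathcal K$. Cover $\mathcal K$ by finitely many balls $B_{\eta_{u_i}/2}(u_i)$. Put $\eta=\min_i\eta_{u_i}/2$ and $T=\max_i\tau^{u_i}+\delta$. On the event $\{\varepsilon|V|_T\le\eta\}$, both $\tau^u$ and $\tau_\varepsilon$ are within $\delta/2$ of the same $\tau^{u_i}$. Now apply (1.2). ∎

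*Proof of Theorem I.* Take $t_0,\mathcal K'$ from Proposition 1.2, and $\eta$ from Corollary 2.3 applied to $\mathcal K'$. By (D1) and (1.2), uniformly in $u\in\mathcal K$, we have $U^\varepsilon(t_0)\in B_\eta(U^u(t_0))$ outside an event of probability at most $e^{-C/\varepsilon^2}$. Apply the Markov property at $t_0$ and Corollary 2.3. ∎

## 3. Construction of an auxiliary domain

The $L^{p+1}$ norm locates the barrier of the potential exactly. Put
$$\phi(r)=\tfrac12\ell^{p-1}r^2-\frac{r^{p+1}}{p+1}.$$
This function increases on $[0,\ell]$ and decreases afterwards.

**Lemma 3.1.**

i. *$S(v)\ge\phi(\|v\|_{p+1})$, with equality exactly for the multiples of $z$. In particular, $\phi(\ell)=S(z)$.*

ii. *Suppose $S(u)\le S(z)$ and $u\ne\pm z$. Then $u\in\mathcal D_{\mathbf 0}$ if $\|u\|_{p+1}<\ell$, and $u\in\mathcal D_e$ if $\|u\|_{p+1}>\ell$.*

*Proof.* By compactness of the Sobolev embedding, the quotient $\|v'\|_2^2/\|v\|_{p+1}^2$ has a minimizer $v$. Then $|v|$ is also a minimizer, and a positive multiple of it is an equilibrium, hence equals $z$. Since $z>0$ on $(0,1)$, $v$ is a multiple of $z$. Every equilibrium $e$ satisfies $\|e'\|_2^2=\|e\|_{p+1}^{p+1}$, so the minimum is $\ell^{p-1}$. This proves (i).

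It also shows that an equilibrium $e\ne\mathbf 0,\pm z$ has $\|e\|_{p+1}>\ell$, and so
$$S(e)=\frac{p-1}{2(p+1)}\|e\|_{p+1}^{p+1}>S(z).$$
In (ii), therefore, $u$ is either $\mathbf 0$ or not an equilibrium, and $S(U^u(t))<S(z)$ for $t>0$. The orbit cannot cross the sphere $\|v\|_{p+1}=\ell$, and the only equilibrium to which it can converge is $\mathbf 0$.

An orbit inside the sphere is bounded in $H^1_0$, so it is global and converges to $\mathbf 0$ by (D4). An orbit outside cannot converge to $\mathbf 0$, so it explodes. ∎

Every set $\{S\le a,\ \|v\|_{p+1}\le b\}$ is closed in $C_D$ and bounded in $H^1_0$, hence compact. As $\ell'\downarrow\ell$, the compact sets $\{S\le S(z),\ \ell\le\|v\|_{p+1}\le\ell'\}$ decrease to $\{\pm z\}$.

Fix $\ell'>\ell$ such that this set lies in $B_c(z)\cup B_c(-z)$ and $\phi(\ell')>0$. Then fix $n$ such that $\|v\|<n$ on $\{S\le S(z),\ \|v\|_{p+1}\le\ell'\}$. Note that $n>\|z\|\ge\ell>2c$. Define
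$$G=\{v:\|v\|_{p+1}<\ell',\ \|v\|<n\},\qquad G_0=\{v\in G:\|v\|_{p+1}<\ell\}.$$

**Proposition 3.2.**

i. *The sublevel sets of $S$ in $\overline G$ are compact, and $S>0$ on $\overline G\setminus\{\mathbf 0\}$.*

ii. *The sets $B_{2c}$ and $\{S\le S(z),\ \|v\|_{p+1}\le\ell\}$ are at a positive distance from $G^c$.*

iii. *$S\ge S(z)$ on $\partial G_0$.*

iv. *$\Gamma=\{v\in\partial G:S(v)\le S(z)\}$ is a compact subset of $\mathcal D_e^*$.*

*Proof.* The first three assertions follow from Lemma 3.1(i) and the choice of $\ell'$ and $n$.

If $v\in\Gamma$, then $\|v\|_{p+1}=\ell'$, so $v\in\mathcal D_e$ by Lemma 3.1(ii). By symmetry we may assume $v\in B_c(z)$. Then $\min(v,0)\in B_c$, and comparison with the solution starting there gives $U^v\ge-2c$. ∎

## 4. The escape from $G$

Let $\sigma$ be the exit time from $G$, which is the same for $X$ and $U^\varepsilon$. Suppressing $\varepsilon$ from the notation, put
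$$\mu=\frac{\nu_\varepsilon(\,\cdot\cap G)}{\nu_\varepsilon(G)},\qquad P_\mu=\int P_v\,\mu(dv),\qquad m(t)=P_\mu(\sigma>t).$$
For small $\varepsilon$ we have $\nu_\varepsilon(G)\ge\gamma_\varepsilon(G)\ge1/2$, so $\mu\le2\nu_\varepsilon$. By invariance,
$$P_\mu(X(t)\in A)\le2\nu_\varepsilon(A)\qquad\text{for all }t\ge0\text{ and Borel }A.\tag{4.1}$$
By (G2) and Proposition 3.2(i), $\varepsilon^2\log\nu_\varepsilon(G)\to0$, and for each $r>0$ there is $a_r>0$ such that
$$\nu_\varepsilon(G\setminus B_r)\le e^{-a_r/\varepsilon^2}\quad\text{for small }\varepsilon.\tag{4.2}$$
In particular, $\mu(B_r)\to1$.

Finally, start $X$ from $\nu_\varepsilon$. By the Markov property, $\nu_\varepsilon(G)\,m(s+t)$ is the integral of
$$\mathbf 1\{X([0,s])\subset G\}\,P_{X(s)}(\sigma>t).$$
Reversing time on $[0,s]$ preserves the indicator and replaces $X(s)$ by $X(0)$. Hence
$$m(s+t)=\int P_v(\sigma>s)\,P_v(\sigma>t)\,\mu(dv).\tag{4.3}$$

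### 4.1 Coupling of solutions

**Lemma 4.1.** *There is $\kappa>0$ with the following property. Let $\psi:C_D\to[0,1]$ be measurable and put $q(u)=E_u\psi(X(1))$. Then, with $K=\exp(\kappa\|u-v\|^2/\varepsilon^2)$,*
$$q(v)^2\le Kq(u),\qquad|q(v)-q(u)|^2\le K-1.$$

*Proof.* Let $X$ start from $u$, and put $\tilde X(t)=X(t)+(1-t)H_t(v-u)$ for $t\le1$. Then $\tilde X(0)=v$ and $\tilde X(1)=X(1)$. The process $\tilde X$ solves the truncated equation with the additional adapted drift
$$b(t)=\bar g(X(t))-\bar g(\tilde X(t))-H_t(v-u).$$
We have $\|b(t)\|^2\le\kappa\|u-v\|^2$, where $\kappa=(1+\sup|\bar g'|)^2$.

By Girsanov's theorem, $\tilde X$ has the law of the solution starting from $v$ under the measure with density
$$D=\exp\Big(-\frac1\varepsilon\iint b\,dW-\frac1{2\varepsilon^2}\iint b^2\Big),$$
the integrals being over $[0,1]^2$. Thus $q(v)=E_u[D\,\psi(X(1))]$. Since $ED=1$ and $ED^2\le K$, both bounds follow from Cauchy–Schwarz. ∎

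Put $T_\varepsilon=\lceil1/\varepsilon\rceil$.

**Proposition 4.2.** *Let $\mathcal K\subset\mathcal D_{\mathbf 0}$ be admissible and $\rho>0$. Uniformly in $u\in\mathcal K$:*

i. *with high $P_u$-probability, $\tau_\varepsilon>T_\varepsilon$ and $|U^\varepsilon-U^u|_{T_\varepsilon}\le\rho$;*

ii. *the total variation distance between the laws of $U^\varepsilon(T_\varepsilon)$ under $P_u$ and $P_\mu$ tends to zero.*

*Proof.* Enlarge $\mathcal K$ so that it contains $B_{c/2}$, and let $r=\min(c,\rho/4)$. Take $t_0,\mathcal K'$ from Proposition 1.2. The open sets
$$\{v\in\mathcal D_{\mathbf 0}:\|U^v(k-t_0)\|<r/2\},\qquad k\in\mathbb N,\ k>t_0,$$
increase by Lemma 1.1 and cover $\mathcal K'$. So there is an integer $k$ with $U^u(k)\in B_{r/2}$ for all $u\in\mathcal K$. By compactness of $\mathcal K'$, these solutions are uniformly bounded on $[0,k]$.

Drive all the stochastic solutions by the same noise. By (D1) and (1.2), with high probability they all stay within $r/2$ of their deterministic counterparts on $[0,k]$. By (1.2) and a union bound, with high probability $\varepsilon|V_j|_1\le r/4$ for all integers $j\in[k,T_\varepsilon)$. On these events, Lemma 1.1 keeps every solution in $B_{2r}$ during $[k,T_\varepsilon]$. This proves (i).

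On the same events, any two of the solutions lie in $B_c$ at time $T_\varepsilon-1$, at a distance at most
$$2c\cdot2^{-(T_\varepsilon-1-k)}=o(\varepsilon).$$
Starting from $B_c$, the processes $U^\varepsilon$ and $X$ agree for one unit of time with high probability, uniformly. The Markov property and the second bound in Lemma 4.1 show that the laws of $U^\varepsilon(T_\varepsilon)$ under $P_u$ and $P_v$ are at distance $o(1)$, uniformly in $u,v\in\mathcal K$. Integrate over $v$ and use $\mu(B_{c/2})\to1$. ∎

**Corollary 4.3.** *Uniformly in $t\ge0$ and in $u$ in an admissible set $\mathcal K\subset\mathcal D_{\mathbf 0}$,*
$$P_u(\tau_\varepsilon>t)=P_\mu(\tau_\varepsilon>t)+o(1).$$
*If the deterministic orbits starting in $\mathcal K$ stay at a positive distance from $G^c$, then also $P_u(\sigma>t)=m(t)+o(1)$ uniformly. This is the case for $\mathcal K=B_{c/2}$.*

*Proof.* By Proposition 4.2(i), the time in question exceeds $T_\varepsilon$ with high probability under $P_u$. The same holds under $P_\mu$, since $\mu(B_{c/2})\to1$. This settles $t\le T_\varepsilon$. For $t>T_\varepsilon$, use the Markov property at $T_\varepsilon$ and Proposition 4.2(ii). ∎

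### 4.2 Asymptotic magnitude of $\sigma$

**Lemma 4.4.** *If $A\subset\overline G$ is closed and $0\le b<2\inf_AS$, then*
$$P_\mu\big(X(t)\in A\text{ for some }t\le e^{b/\varepsilon^2}\big)\to0.$$

*Proof.* Choose $a$ with $b<2a<2\inf_AS$. The compact set $L=\{\bar S\le a\}$ is disjoint from $A$, so $\operatorname{dist}(L,A)>4\rho$ for some $\rho>0$. Take $h>0$ so small that
$$\sup_{v\in L,\ t\le h}\|H_tv-v\|\le\rho,\qquad h\sup|\bar g|\le\rho,\qquad\frac{\rho^2}{2\sqrt h}>b.$$
If $\operatorname{dist}(X(jh),L)<\rho$ and $\varepsilon|V_{jh}|_h\le\rho$, the integral equation keeps $X$ within $4\rho$ of $L$ during $[jh,(j+1)h]$. By (4.1), the probability to be estimated is therefore at most
$$\big(1+h^{-1}e^{b/\varepsilon^2}\big)\Big[2\nu_\varepsilon\big(\operatorname{dist}(\cdot,L)\ge\rho\big)+P(\varepsilon|V|_h>\rho)\Big].$$
This tends to zero by (G2) and (1.2). ∎

**Proposition 4.5.** *For every $\delta\in(0,\Delta)$, we have $m(e^{(\Delta-\delta)/\varepsilon^2})\to1$ and $m(e^{(\Delta+\delta)/\varepsilon^2})\to0$.*

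*Proof. Lower bound.* We have $\mu(G_0)\to1$, and a path starting in $G_0$ must hit $\partial G_0$ before leaving $G$. Apply Lemma 4.4 to $A=\partial G_0$, using Proposition 3.2(iii).

*Upper bound.* We compare two points on opposite sides of $z$. By Lemma 3.1, for $s\in(0,1)$,
$$z_-=(1-s)z\in\mathcal D_{\mathbf 0},\qquad z_+=(1+s)z\in\mathcal D_e^+.$$
Fix $s$ so small that $9\kappa s^2\|z\|^2<\delta$ and that $U^{z_+}$ stays in $G$ during $[0,1]$. The latter is possible by (D1), since $z\in G$ is an equilibrium.

Let $N$ be a ball centered at $z_-$, of radius at most $s\|z\|$. If the radius is small, $N$ is admissible and its orbits stay at a positive distance from $G^c$. Indeed, the orbit of $z_-$ lies in the second set of Proposition 3.2(ii) and eventually enters $B_{c/2}$. Nearby orbits follow it until then by (D1), and afterwards remain in $B_{2c}$.

Put $T=\tau^{z_+}+1$, and let $q(v)$ be the $P_v$-probability that $X$ is outside $G$ at some time in $[1,T]$. By (D1), (1.2) and Corollary 2.3,
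$$q(z_+)\ge P_{z_+}(1\le\sigma\le T)\to1.$$
By the Markov property, $q$ has the form considered in Lemma 4.1. Hence, for small $\varepsilon$,
$$\inf_{v\in N}P_v(\sigma\le T)\ge\inf_Nq\ge\tfrac14e^{-9\kappa s^2\|z\|^2/\varepsilon^2}.$$
Also, by (G2),
$$\liminf\varepsilon^2\log\mu(N)\ge-2S(z_-)\ge-\Delta.$$

Now (4.3) gives
$$m(jT)-m((j+1)T)=\int P_v(\sigma>jT)\,P_v(\sigma\le T)\,\mu(dv).$$
Summing over $0\le j<J:=\lfloor e^{(\Delta+\delta)/\varepsilon^2}/T\rfloor$, we obtain
$$1\ge J\,\mu(N)\,\inf_{v\in N}P_v(\sigma\le T)\,\inf_{v\in N}P_v(\sigma>JT).$$
The product of the first three factors tends to infinity, so the last factor tends to zero. By Corollary 4.3, $m(JT)\to0$. ∎

### 4.3 The escape route

**Proposition 4.6.** *There is $T^*<\infty$ such that $P_\mu(\sigma\le\tau_\varepsilon\le\sigma+T^*)\to1$.*

*Proof.* The first inequality holds because $G$ is bounded. By Proposition 3.2(iv) and Corollary 2.3, there are an open set $O\supset\Gamma$ and a time $T^*$ such that $\sup_{v\in O}P_v(\tau_\varepsilon>T^*)\to0$.

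On the closed set $A=\partial G\setminus O$ we have $S>S(z)$. By Proposition 3.2(i), $2\inf_AS>\Delta$. Choose $b$ strictly between these two numbers.

With high probability, $\sigma\le e^{b/\varepsilon^2}$ by Proposition 4.5, and $X$ avoids $A$ until that time by Lemma 4.4. Thus $U^\varepsilon(\sigma)\in O$ with high probability, and the strong Markov property concludes the proof. ∎

### 4.4 Asymptotic loss of memory of $\sigma$

**Proposition 4.7.** *Uniformly in $s,t\ge0$, we have $m(s+t)=m(s)m(t)+o(1)$.*

*Proof.* By Corollary 4.3, the integrand in (4.3) is $m(s)m(t)+o(1)$ on $B_{c/2}$, and $\mu(B_{c/2})\to1$. ∎

## 5. Asymptotic behavior of $\tau_\varepsilon$ for $u\in\mathcal D_{\mathbf 0}$

### 5.1 Asymptotic properties of $\tau_\varepsilon$

For fixed $T$, Proposition 4.5 gives $m(T)\to1$. So, by Proposition 4.7,
$$\sup_{t\ge0}|m(t+T)-m(t)|\to0.\tag{5.1}$$
Combining this with Proposition 4.6 and Corollary 4.3, we find that for every admissible $\mathcal K\subset\mathcal D_{\mathbf 0}$,
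$$\sup_{u\in\mathcal K}\,\sup_{t\ge0}|P_u(\tau_\varepsilon>t)-m(t)|\to0.\tag{5.2}$$

*Proof of Theorem II.* Combine (5.2) with Proposition 4.5. ∎

*Proof of Theorem III.* By Theorem II, $1<\beta_\varepsilon<\infty$ for small $\varepsilon$. By the definition of $\beta_\varepsilon$,
$$P_{\mathbf 0}(\tau_\varepsilon>\beta_\varepsilon)\le e^{-1}<P_{\mathbf 0}(\tau_\varepsilon>\beta_\varepsilon-1).$$
Hence $m(\beta_\varepsilon)\to e^{-1}$ by (5.1) and (5.2). For positive integers $j,k$, Proposition 4.7 yields
$$m(j\beta_\varepsilon/k)^k=m(\beta_\varepsilon)^j+o(1)\to e^{-j}.$$
So $m(t\beta_\varepsilon)\to e^{-t}$ for rational $t>0$, and by monotonicity for all $t>0$. Apply (5.2). ∎

### 5.2 Stability of time averages

*Proof of Theorem IV.* Take $R_\varepsilon=\varepsilon\beta_\varepsilon$. Choose $r>0$ such that $|f-f(\mathbf 0)|\le\delta/2$ on $B_r$. Let $\Lambda$ be the total time that $U^\varepsilon$ spends outside $B_r$ before exploding. Each time average in the theorem differs from $f(\mathbf 0)$ by at most
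$$\frac\delta2+2\sup|f|\,\frac\Lambda{R_\varepsilon}.$$
It therefore suffices to prove that $\Lambda/R_\varepsilon\to0$ in probability, uniformly over $\mathcal K$.

First consider $P_\mu$. With high probability, $\sigma\le\beta_\varepsilon/\varepsilon$, because $m(t\beta_\varepsilon)\to e^{-t}$ for every $t$. Together with Proposition 4.6, this gives
$$\Lambda\le T^*+\int_0^{\beta_\varepsilon/\varepsilon}\mathbf 1\{X(t)\in G\setminus B_r\}\,dt$$
with high probability. By (4.1) and (4.2), the integral has expectation at most $2\varepsilon^{-1}\beta_\varepsilon e^{-a_r/\varepsilon^2}=o(R_\varepsilon)$. This proves the claim under $P_\mu$.

Under $P_u$, the interval $[0,T_\varepsilon]$ contributes at most $T_\varepsilon=o(R_\varepsilon)$ to $\Lambda$. By Proposition 4.2(ii) and the Markov property, the remaining contribution has the same law as under $P_\mu$, up to an error $o(1)$ in total variation that is uniform over $\mathcal K$. ∎

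**Remark.** Theorem IV asserts the existence of a window length. The argument in [S] allows the shorter windows $e^{\alpha/\varepsilon^2}$, $0<\alpha<\Delta$. Ours instead controls the total time spent away from the origin.

## Appendix. Proof of Proposition 1.2

Let $e_1(x)=\sin\pi x$. Since $g$ is increasing, comparison and (1.1) show that, for $s\ge0$ and while both solutions exist,
$$u\ge v+se_1\quad\Longrightarrow\quad U^u(t)\ge U^v(t)+se^{-\pi^2t}e_1.\tag{A.1}$$
The sets $\mathcal D_{\mathbf 0}$, $\mathcal D_e^+$ and $\mathcal D_e^-$ are disjoint, open and forward invariant. By comparison, each is *order convex*: it contains every function lying between two of its elements.

**Lemma A.1.** *For every $v\in C_D$ and every nonempty open interval $I$, there is $s\in I$ such that $v_s:=v+se_1\in\mathcal D_{\mathbf 0}\cup\mathcal D_e^*$.*

*Proof.* Suppose not. Assume first that $v_s\in\mathcal D_e$ for some $s\in I$. Then $U^{v_s}$ is unbounded above. Take $s'>s$ in $I$, and $t_1>0$ smaller than both explosion times. By (A.1) and continuity in $C^1$,
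$$U^{v_{s'}}(t_1)\ge U^{v_s}(t_1+h)$$
for some small $h>0$. Comparison then gives $\tau^{v_{s'}}\le\tau^{v_s}-h$. Up to that time, $U^{v_{s'}}\ge U^{v_s}$ is bounded below. So $v_{s'}\in\mathcal D_e^+$, a contradiction.

By (D4), every $U^{v_s}$ with $s\in I$ therefore converges to a nonzero equilibrium. There are only countably many equilibria, so two of these solutions, with $s<s'$, have the same limit $e$. Their difference $d=U^{v_{s'}}-U^{v_s}$ is positive, tends to zero, and solves
$$\partial_td=\partial_{xx}^2d+a(t,x)\,d,\qquad a(t,\cdot)\to p|e|^{p-1}\text{ uniformly}.$$
The Dirichlet operator $\partial_{xx}^2+p|e|^{p-1}$ has top eigenvalue $\lambda>0$, because its quadratic form at $e$ equals $(p-1)\|e\|_{p+1}^{p+1}$. If $\psi>0$ is the corresponding eigenfunction, then
$$\frac{\mathrm d}{\mathrm dt}\int_0^1\psi\,d\ \ge\ \frac\lambda2\int_0^1\psi\,d$$
for large $t$. This contradicts $d\to0$. ∎

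*Proof of Proposition 1.2.* There is $r>0$ such that $B_r(u)\subset\mathcal D$ for all $u\in\mathcal K$. Take $t_0$ from (D2) for the union of these balls. Then $\mathcal K'$ is compact, and it remains to show that any limit $v=\lim_kU^{u_k}(t_0)$, with $u_k\in\mathcal K$, lies in $\mathcal D$.

Balls are connected. After passing to a subsequence, all the balls $B_r(u_k)$ therefore lie in the same one of the three open sets above, say $\mathcal E\subset\mathcal D$. Then $U^{u_k\pm re_1}(t_0)\in\mathcal E$. By (A.1) and order convexity,
$$U^{u_k}(t_0)+se_1\in\mathcal E\qquad\text{for }|s|\le re^{-\pi^2t_0}.$$
Hence $v+se_1\in\overline{\mathcal E}$ for these $s$. The closure of $\mathcal E$ does not meet the other two open sets, so Lemma A.1 gives $s_-<0<s_+$ with $v+s_\pm e_1\in\mathcal E$. By order convexity, $v\in\mathcal E$. ∎
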